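# The sharp threshold for clustering sparse and structured Gaussian mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sharp separation needed to cluster a high-dimensional Gaussian mixture whose centres differ in at most $s$ coordinates. For two balanced clusters with centres $\pm\theta$, with $s\le 2n\log n$ and $1\ll s\ll p$, the threshold for exact recovery is

$$\|\theta\|^2=2\log n+\frac{2s\log(p/s)}{n}.$$

We also obtain the rest of the phase diagram, for unequal cluster sizes and up to $n^{o(1)}$ clusters. These results follow from a general theorem. For two clusters and any constraint on the difference of the centres, clustering has a sharp threshold, equal to the threshold for finding one good projection from labelled data.

## 1. Problem and results

We observe $X_i=\mu_{z_i}+\xi_i\in\mathbb R^p$ for $i\le n$, with independent $\xi_i\sim N(0,I_p)$. The centres $\mu_1,\dots,\mu_K$ and labels $z_i\in[K]$ are unknown. Write $G_k=\{i:z_i=k\}$. Let $\operatorname{err}(\hat z,z)$ be the fraction of wrong labels, minimized over permutations of $[K]$. All parameters may depend on $n$, limits are as $n\to\infty$, and estimators may be randomized.

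Fix nominal sizes $n_1\le\dots\le n_K$ with sum $n$, and a tolerance $\varepsilon_n\to0$ with $\varepsilon_nn_1\ge1$. For a symmetric set $\Theta\subset\mathbb R^p$, let $\mathcal C(\Theta)$ consist of the parameters with

$$(\mu_k-\mu_l)/2\in\Theta\quad(k\ne l),\qquad \big||G_k|-n_k\big|\le\varepsilon_nn_k .$$

The sparse class is $\Theta(s,\Delta)=\{\theta:\|\theta\|_0\le s,\ \|\theta\|\ge\Delta\}$.

Throughout, we fix an accuracy level $\ell$ with

$$\log(en/n_1)=o(\ell),\qquad \ell\le\log n, \tag{1}$$

and study

$$Q(\Theta)=\sup_{\hat z}\inf_{\mathcal C(\Theta)}\mathbb P\big(\operatorname{err}(\hat z,z)<e^{-\ell}\big).$$

The choice $\ell=\log n$ is **exact recovery**, and (1) then says only that $n_1=n^{1-o(1)}$. Put

$$m=\frac{4n_1n_2}{n_1+n_2},\qquad r=\sqrt{2\ell},\qquad N=mr^2 .$$

### 1.1 Best previous results

*Without sparsity.* Ndaoud [1] proved that the exact recovery threshold for centres $\pm\theta$ is

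$$\Delta^2=\Big(1+\sqrt{1+2p/(n\log n)}\Big)\log n .$$

He also showed that supervised classification has the same threshold in that model. Chen and Yang [2] extended the threshold to equal sizes and $K\lesssim\log n/\log\log n$. They gave an upper bound for unequal sizes, leaving the sharp threshold open for unequal sizes and for larger $K$. For general $K$, Even, Giraud and Verzelen [3] found the threshold up to constants.

*With sparsity.* Azizyan, Singh and Wasserman [4] gave minimax bounds. Jin, Ke and Wang [5] found the polynomial order of the threshold for consistent clustering under two- and three-point priors. Even, Giraud and Verzelen [6] gave sufficient conditions for general $K$, up to logarithmic factors and for well-spread signals.

Löffler, Wein and Bandeira [7] attained the error $e^{-(1-o(1))\|\theta\|^2/2}$ when $s^2\log p=o(n\|\theta\|^4)$ and $\theta$ has bounded entries. This identifies the constant only in a range where not knowing $\theta$ costs nothing. To my knowledge, the sharp sparse threshold was unknown in every regime where sparsity helps but not knowing $\theta$ still has a cost.

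### 1.2 A general theorem

Below, $W$ is a standard Gaussian vector or scalar. Call $Y=\theta+W/\sqrt{m'}$ an observation of *precision* $m'$. Define

$$q(\Theta;m',r')=\sup_{v}\inf_{\theta\in\Theta}\mathbb P\big(\langle v(Y),\theta\rangle\ge r'\big),\qquad q(\Theta)=q(\Theta;m,r),$$

where $v$ ranges over rules with $\|v\|\le1$. This quantity involves no unknown labels. It is nondecreasing in $m'$, and

$$q(\lambda\Theta;m',r')=q(\Theta;\lambda^2m',r'/\lambda). \tag{2}$$

**Theorem 1.** Fix $\delta>0$. No condition is imposed on $p$ or on the symmetric set $\Theta$.

(a) If $q(\Theta)\ge e^{-o(N)}$, some estimator has $\mathbb E\operatorname{err}=o(e^{-\ell})$ uniformly over $\mathcal C((1+\delta)\Theta)$. In particular, $Q((1+\delta)\Theta)\to1$.

(b) Let $a=2n_2/(n_1+n_2)$ and $b=2-a$. Suppose that $\Theta_0\subset\Theta$ and fixed vectors $\nu_3,\dots,\nu_K$ make the centres $(a\theta,-b\theta,\nu_3,\dots,\nu_K)$ admissible in $\mathcal C(\Theta)$ for every $\theta\in\Theta_0$. Then

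$$Q(\Theta)\le q((1+\delta)\Theta_0)+o(1).$$

For $K=2$ one may always take $\Theta_0=\Theta$.

**Corollary (every structure has a sharp threshold).** Let $K=2$, and let $\Theta$ be nonempty, symmetric and bounded away from $0$. Put $\lambda_*=\inf\{\lambda>0:q(\lambda\Theta)\ge1/2\}$. For fixed $\delta\in(0,1)$,

$$Q((1+\delta)\lambda_*\Theta)\to1,\qquad Q((1-\delta)\lambda_*\Theta)\to0 .$$

### 1.3 The sparse phase diagram

Suppose $s/p\to\epsilon\in[0,1]$, which always holds along subsequences.

If $\epsilon=0$, put $E_*=N+s\alpha$, where

$$\alpha=\begin{cases}2\log(p/s),& s\le N,\\[2pt] 2\Big(\sqrt{\log(p/N)}-\sqrt{\log(s/N)}\Big)^2,& N<s\le N^{3/4}p^{1/4},\\[2pt] \text{the positive root of }\ \alpha\sinh\alpha=Np/s^2,&\text{otherwise.}\end{cases} \tag{3}$$

If $\epsilon>0$, write $\operatorname{mmse}(U)=\mathbb E(U-\mathbb E[U\mid U+W])^2$ and

$$M_\epsilon(w)=\sup\{\operatorname{mmse}(U):\ \mathbb P(U\ne0)\le\epsilon,\ \mathbb EU^2\le w\}.$$

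In this case put $E_*=pw$, where $w$ is the unique solution of $w-M_\epsilon(w)=N/p$.

**Theorem 2.** Assume that $s\to\infty$ or $\log p=o(N)$. Let $\Delta_*^2=E_*/m$. For fixed $\delta\in(0,1)$,

$$Q\big(\Theta(s,(1+\delta)\Delta_*)\big)\to1,\qquad Q\big(\Theta(s,(1-\delta)\Delta_*)\big)\to0 .$$

The lower bound holds even if all centres share a support of size at most $s$.

Three consequences for exact recovery are worth stating.

- The known-centre threshold $\Delta_*^2\sim2\log n$ holds if and only if $s\log(ep/s)=o(m\log n)$.
- When $N<s=o(p)$, sparsity gives no first-order gain if and only if $s\gg\sqrt{Np}$.
- For $s=p$, a Gaussian $U$ gives $M_1(w)=w/(1+w)$. Hence
$$\Delta_*^2=\Big(1+\sqrt{1+2p/(m\log n)}\Big)\log n .$$
This extends [1, 2] to all size profiles with $n_1=n^{1-o(1)}$, including equal sizes with $K=n^{o(1)}$.

**Scope.** The results are information-theoretic. Our estimator takes exponential time, and [6, 7] give evidence of computational hardness in parts of this parameter range. We do not treat polynomially many clusters. The explicit formula excludes bounded $s$ with $p\ge e^{cN}$, although the Corollary covers that case for $K=2$.

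### 1.4 Method

The starting point is an idea of Kaul, Jandhyala and Fotopoulos [8] for change points, related to the projection in [9]. They estimate the mean difference by soft thresholding on a preliminary partition and project the data on it. The discrete parameter is then estimated optimally in one dimension, although the direction is estimated slowly.

In our problem the direction may be nearly orthogonal to the truth, and no preliminary partition is available. We therefore compute directions from all candidate subsets and prune the list. For the converse, we extract a good projection from any successful clustering procedure.

We also borrow leave-one-out alignment from [10] and the resilience criterion from [11]. The last two cases of (3) have the shape of the Ingster–Donoho–Jin detection boundary [12, 13], which also appears in supervised classification [14].

## 2. Standard facts

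We use Gaussian concentration, the Gaussian Poincaré inequality and the following facts. Here $\Phi$ is the normal distribution function and $\bar\Phi=1-\Phi$.

**(F1) Splitting.** From an observation of precision $m'$ one can generate independent observations of the same mean with any precisions summing to at most $m'$. This follows from sufficiency of the weighted mean.

**(F2) Smoothing** [15]. Let $h:\mathbb R^p\to[0,1]$ be measurable, and neither $0$ a.e. nor $1$ a.e. For $\omega>0$, the function $x\mapsto\omega\,\Phi^{-1}(\mathbb Eh(x+\omega W))$ is smooth and 1-Lipschitz.

**(F3) Gebelein's inequality** [16]. Let $(Z,Z')$ be Gaussian with covariance $\Sigma\otimes I_p$, where the $2\times2$ matrix $\Sigma$ has correlation $\rho$. Then $|\operatorname{Corr}(f(Z),g(Z'))|\le|\rho|$ for square-integrable $f,g$.

**(F4) Minimax theorem** [17, Chapter 4]. For a convex, weakly compact set of laws of $U$, we have $\inf_g\sup_U\mathbb E(g(U+W)-U)^2=\sup_U\operatorname{mmse}(U)$.

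## 3. From projections to clustering: proof of Theorem 1(a)

Let $m_0=m/(1+\delta)^2$ and $r_0=(1+\delta)r$. By (2), there is a rule $v$ at precision $m_0$ with

$$\mathbb P(\langle v,\theta\rangle\ge r_0)\ge q_0=e^{-o(N)}\qquad\text{for all }\theta\in(1+\delta)\Theta .$$

For a small constant $\kappa>0$, set $\tau=\kappa r$ and

$$d_1=\lfloor(1-\kappa)n_1\rfloor,\qquad d_2=\lfloor(1-\kappa)\min(n_2,n_1/\kappa)\rfloor,\qquad m_1=\frac{4(1-2\kappa)}{1/d_1+1/d_2}.$$

Since $m_1\ge(1-O(\kappa))m$, we can fix $\kappa$ so that, for large $n$,

$$m_1\ge(1+\delta)m_0,\qquad (1-\kappa)r_0-8\tau\ge(1+\delta/2)r. \tag{4}$$

We run Steps 1–4 once for each $i$, leaving $X_i$ out of Steps 1–3. If a search fails, the output is arbitrary. Every cluster retains at least $d_1$ points, and every cluster but the first retains at least $d_2$.

By (F1), split the retained data into independent copies $X^{(1)},X^{(2)},X^{(3)}$ of precisions $1-2\kappa,\kappa,\kappa$. Write $\bar X_A^{(j)}$ and $\bar\xi_A^{(j)}$ for the averages of the data and the noise over a set $A$.

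For a finite list $\mathcal V$ in the unit ball, define the seminorm $\|x\|_{\mathcal V}=\max_{u\in\mathcal V}|\langle u,x\rangle|$. Suppose that $\mathcal V$ is independent of copy $j\in\{2,3\}$, that $\log|\mathcal V|=o(d\ell)$, and that $\log(en/d)=o(\ell)$. Then $d=n^{1-o(1)}$, and a union bound gives

$$\mathbb P\Big(\max_{|A|=d}\|\bar\xi^{(j)}_A\|_{\mathcal V}>\tau\Big)\le2|\mathcal V|(en/d)^de^{-\kappa^3d\ell}\le n^{-4}. \tag{5}$$

**Step 1: build a list.** For disjoint sets $A,B$ of sizes $d_1,d_2$, let $Y_{AB}=(\bar X_A^{(1)}-\bar X_B^{(1)})/2$. Put $\omega^2=1/m_0-1/m_1\ge\delta/m_1$. Let $\mathcal V$ consist of the vectors $v(Y_{AB}+\omega Z)$, over all $A,B$ and $J$ independent repetitions with $Z\sim N(0,I_p)$. We now choose $J$.

For each $k<l$, fix one pair $A\subset G_k$, $B\subset G_l$. Then $Y_{AB}=\theta+W/\sqrt{m_1}$ with $\theta=(\mu_k-\mu_l)/2$. Let $\pi(W)$ be the conditional probability that one repetition gives $\langle v,\theta\rangle\ge r_0$. Since $\mathbb E\pi\ge q_0$, we have $\mathbb P(\pi\ge q_0/2)\ge q_0/2$.

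By (F2), either $\pi\equiv1$ or $\Phi^{-1}(\pi(W))$ is $\delta^{-1/2}$-Lipschitz. In the second case, upper-tail concentration forces

$$\mathbb E\,\Phi^{-1}(\pi)\ge\Phi^{-1}(q_0/2)-\sqrt{2\log(2/q_0)/\delta}.$$

Lower-tail concentration then gives $\pi\ge e^{-L}$ with probability at least $1-n^{-6}$, where

$$L=C_\delta\big(\log(2/q_0)+\log n\big)=o(n_1\ell).$$

Take $J=\lceil ne^L\rceil$. With probability $1-O(n^{-4})$,

$$\|\mu_k-\mu_l\|_{\mathcal V}\ge2r_0\qquad(k\ne l).$$

Moreover, $\log|\mathcal V|\le(d_1+d_2)\log(en/d_1)+\log J=o(d_1\ell)$. So (5) applies to copy 2 with $d=d_1$. We work on these two good events.

**Step 2: prune the list.** Search for $\mathcal U\subset\mathcal V$ of size at most $(1+2/\kappa)^K$ such that

$$\|x\|_{\mathcal U}\ge(1-\kappa)\|x\|_{\mathcal V}-4\tau\quad\text{for all }x=\bar X_A^{(2)}-\bar X_B^{(2)},\ |A|=|B|=d_1. \tag{6}$$

Such a sublist exists. The span of the centres, modulo the null space of $\|\cdot\|_{\mathcal V}$, is a normed space of dimension at most $K$. Its unit sphere has a $\kappa$-net of size at most $(1+2/\kappa)^K$. For each net point, keep one element of $\mathcal V$ attaining its norm. Then $\|\cdot\|_{\mathcal U}\ge(1-\kappa)\|\cdot\|_{\mathcal V}$ on the span. Each $x$ in (6) is within $2\tau$ of the span, so (6) holds.

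Conversely, let $\mathcal U$ be any sublist satisfying (6). Taking $A\subset G_k$ and $B\subset G_l$ shows that

$$\|\mu_k-\mu_l\|_{\mathcal U}\ge2r_1,\qquad r_1:=(1-\kappa)r_0-4\tau .$$

**Step 3: estimate the centres.** Let $d=\lceil d_1/(8K)\rceil$. Since $K\le n/n_1=e^{o(\ell)}$ and $\log|\mathcal U|=O(K)$, (5) applies to $\mathcal U$ and copy 3. Work on that good event too.

Search for a partition $\hat G_1,\dots,\hat G_K$ of the retained points and vectors $\hat\mu_k$ such that

$$\|\bar X_A^{(3)}-\hat\mu_k\|_{\mathcal U}\le\tau\qquad\text{for all }k\text{ and all }A\subset\hat G_k,\ |A|=d .$$

The truth is feasible. For any feasible solution, $|\hat G_k\cap G_l|\ge d$ implies $\|\hat\mu_k-\mu_l\|_{\mathcal U}\le2\tau$. Each $l$ has such a $k$, by pigeonhole. No $k$ serves two values of $l$, because $2r_1>4\tau$. This relation is therefore a bijection, and after relabelling,

$$\|\hat\mu_k-\mu_k\|_{\mathcal U}\le2\tau,\qquad|\hat G_k\setminus G_k|\le d_1/8,\qquad|G_k\setminus\hat G_k|\le d_1/8+1. \tag{7}$$

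**Step 4: project the held-out point.** Choose $u_{kl}=-u_{lk}\in\pm\mathcal U$ with $\langle u_{kl},\hat\mu_k-\hat\mu_l\rangle=\|\hat\mu_k-\hat\mu_l\|_{\mathcal U}$. Assign $i$ to group $k$ if

$$\big\langle u_{kl},\,X_i-(\hat\mu_k+\hat\mu_l)/2\big\rangle>0\qquad\text{for all }l\ne k.$$

At most one $k$ qualifies. Suppose $z_i=k$ and condition on Steps 1–3. Each statistic is Gaussian with variance at most 1. By (7) and (4), its mean is at least $r_1-4\tau\ge(1+\delta/2)r$. The assignment is thus wrong with probability at most $Ke^{-(1+\delta)\ell}$.

**Step 5: align the runs.** With probability $1-O(n^{-3})$, the good events hold in all $n$ runs. By (7), groups from two runs then overlap in more than $d_1/2$ points if they represent the same cluster, and in at most $d_1/4$ otherwise. Matching every run to run 1 by largest overlap therefore aligns the labels. Hence

$$\mathbb E\operatorname{err}\le O(n^{-3})+Ke^{-(1+\delta)\ell}=o(e^{-\ell}).\qquad\blacksquare$$

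## 4. From clustering to projections: proof of Theorem 1(b)

We first show that one extra observation turns any classifier into an almost equally good direction.

**Lemma 3.** Let $a,b\ge0$ with $a+b=2$, let $0<\sigma<1$, and let $A\subset\mathbb R^p$ be measurable. There is a map $v_A$ into the unit ball with the following property. If $\theta$ satisfies

$$\mathbb P(a\theta+W\notin A)\le\beta,\qquad\mathbb P(-b\theta+W\in A)\le\beta,\qquad\beta<1/4,$$

then, with probability at least $1-\sigma^2$,

$$\langle v_A(\theta+\sigma W/4),\theta\rangle\ge\sqrt{1-\sigma^2}\;\bar\Phi^{-1}(2\beta)-3 .$$

*Proof.* The hypothesis fails if $A$ or its complement is null, so assume neither is. Put $\varsigma=\sqrt{1-\sigma^2}$ and $g(x)=\varsigma\,\Phi^{-1}(\mathbb P(x+\varsigma W\in A))$. By (F2), $\|\nabla g\|\le1$. Define

$$v_A(y)=\frac12\int_{-b}^a\mathbb E_Z\,\nabla g\Big(ty+\sigma\sqrt{1-t^2/16}\,Z\Big)\,dt,\qquad Z\sim N(0,I_p).$$

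Then $\|v_A\|\le1$. Let $g_t(w)=g(t\theta+\sigma w)$. By the Poincaré inequality, $\operatorname{Var}g_t(W)\le\sigma^2$.

Let $P_\rho h(w)=\mathbb Eh(\rho w+\sqrt{1-\rho^2}Z)$. This operator multiplies Hermite components of degree $k$ by $\rho^k$. For $|\rho|\le1/2$, its derivative $P'_\rho$ kills constants, has mean-zero range and has norm at most 1.

Since $\partial_tg_t(w)=\langle\nabla g(t\theta+\sigma w),\theta\rangle$, the variable $F=\langle v_A(\theta+\sigma W/4),\theta\rangle$ equals

$$\frac12\int_{-b}^aP_{t/4}\,\partial_tg_t\,dt=\frac12\big(P_{a/4}\,g_a-P_{-b/4}\,g_{-b}\big)-\frac18\int_{-b}^aP'_{t/4}\,g_t\,dt,$$

evaluated at $W$. The equality is integration by parts in Gaussian $L^2$. Thus $\mathbb EF=(\mathbb Eg_a-\mathbb Eg_{-b})/2$. The standard deviation of $F$ is at most $\sigma/2+\sigma/4$, whatever the size of $\theta$.

We have $\mathbb E\bar\Phi(g_a/\varsigma)=\mathbb P(a\theta+W\notin A)\le\beta$. By Chebyshev's inequality, $g_a\le\mathbb Eg_a+2\sigma$ with probability at least $1/2$. Therefore $\mathbb Eg_a\ge\varsigma\bar\Phi^{-1}(2\beta)-2\sigma$. The same bound holds for $-\mathbb Eg_{-b}$. Chebyshev's inequality for $F$ completes the proof. $\blacksquare$

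Now suppose $\hat z$ has $\operatorname{err}<e^{-\ell}$ with probability at least $\eta$ throughout $\mathcal C(\Theta)$. By randomly permuting the sample, we may assume that $\hat z$ is permutation equivariant.

Use the centres in part (b), with $\theta\in\Theta_0$. Fix labels $z$ of the nominal sizes with $z_1=1$. Let $z'$ move point 1 to cluster 2. Put $k_0=ne^{-\ell}$ and $\zeta=k_0/n_1$. By (1), $1/n_1\le\zeta=e^{-(1-o(1))\ell}$.

**Step 1: isolate one point.** Let $\mathcal E$ be the event that some matching of labels gives $\hat z$ fewer than $k_0$ errors relative to $z$. Let $\mathcal E_1\subset\mathcal E$ also require that point 1 is correct. Because $k_0=o(n_1)$, a matching with fewer than $k_0+1$ errors is unique, relative to either $z$ or $z'$.

On $\mathcal E\setminus\mathcal E_1$, point 1 is one of fewer than $k_0$ errors relative to $z$. On $\mathcal E_1$, it is one of fewer than $k_0+1$ errors relative to $z'$. Exchangeability within clusters gives

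$$\mathbb P_z(\mathcal E\setminus\mathcal E_1)\le\zeta,\qquad\mathbb P_{z'}(\mathcal E_1)\le2\zeta. \tag{8}$$

Let $f$ and $f_1$ be the conditional probabilities of $\mathcal E$ and $\mathcal E_1$ given $(X_i)_{i\in G_1\cup G_2}$. These functions do not depend on $\theta$, since the other centres are fixed.

Set $c_i=a$ on $G_1$, $c_i=-b$ on $G_2$ and $c_i=0$ elsewhere, so that $\sum c_i^2=m$. Introduce an independent $X_0=\sqrt{\delta m}\,\theta+\xi_0$, and define

$$S=\sum_{i\ge1}c_iX_i,\qquad T=\sqrt{\delta m}\,X_0+\sum_{i\ge2}c_iX_i,\qquad H(T,x)=\mathbb E[f_1(x,X_2,\dots)\mid T].$$

By sufficiency, $H$ does not depend on $\theta$. The statistic $T$ is independent of $X_1$ and has the same law under $z$ and $z'$. It is equivalent to an observation of precision at most $(1+\delta)m$.

**Step 2: under $z$, $H$ hardly depends on $X_1$.** Put $h_0=\mathbb E[f\mid S]$ and $h_i=\mathbb E[f\mid S,X_i]-h_0$ for $i\in G_1$. These $h_i$ have equal $L^2$ norms and conditional mean zero given $S$.

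Given $S$, two distinct points of $G_1$ have correlation of absolute value $a^2/(m-a^2)\le1/(n_1-1)$. By (F3), $\|\sum_{G_1}h_i\|_2^2\le2n_1\|h_1\|_2^2$. Consequently,

$$n_1\|h_1\|_2^2=\mathbb E\Big[f\sum_{G_1}h_i\Big]\le\sqrt{2n_1}\,\|h_1\|_2,\qquad\text{so}\quad\|h_1\|_2^2\le2/n_1 .$$

Let $\Pi\varphi=\mathbb E[\varphi\mid T,X_1]-\mathbb E[\varphi\mid T]$, an orthogonal projection. The pair $(T,X_1)$ is a function of $(S,X_1,X_0)$, and $X_0$ is independent of the sample. Hence $\Pi f=\Pi h_1+\Pi h_0$.

Given $T$, the vector $S-aX_1$ is independent of $X_1$. Its coordinate variance is

$$\frac{\delta m(m-a^2)}{\delta m+m-a^2}\ge c_\delta m .$$

So $S$ and $X_1$ have conditional correlation $O(m^{-1/2})$, and (F3) gives $\|\Pi h_0\|_2^2=O(1/m)$. Also $\|f-f_1\|_2^2\le\zeta$ by (8). With $\bar H=\mathbb E_z[f\mid T]$, we conclude that

$$\mathbb E_z\big(H(T,X_1)-\bar H\big)^2\le C_\delta\zeta. \tag{9}$$

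**Step 3: build a classifier.** Let $A_T=\{x:H(T,x)>1/\ell\}$. Its conditional error probabilities are

$$\beta_1=\mathbb P(a\theta+W\notin A_T\mid T),\qquad\beta_2=\mathbb P(-b\theta+W\in A_T\mid T).$$

From (9), (8) and $\mathbb E\bar H\ge\eta$, respectively,

$$\mathbb E[\beta_1\mathbf 1\{\bar H\ge2/\ell\}]\le C_\delta\zeta\ell^2,\qquad\mathbb E\beta_2\le2\zeta\ell,\qquad\mathbb P(\bar H\ge2/\ell)\ge\eta-2/\ell .$$

Thus, with probability at least $\eta-O(1/\ell)$, both errors are at most $\zeta\ell^3=e^{-(1-o(1))\ell}$.

Apply Lemma 3 to $A_T$, with a further independent observation of precision $\delta m$, so that $\sigma^2=16/(\delta m)$. We obtain a rule with $\langle v,\theta\rangle\ge(1-o(1))r$ with probability at least $\eta-o(1)$, uniformly over $\Theta_0$. The total precision used is at most $(1+2\delta)m$. By (F1) and (2),

$$q((1+\delta)\Theta_0)=q\big(\Theta_0;(1+\delta)^2m,\ r/(1+\delta)\big)\ge\eta-o(1).\qquad\blacksquare$$

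**Proof of the Corollary.** By (2), $q(\lambda\Theta)$ is nondecreasing in $\lambda$. It vanishes for small $\lambda$, and the rule $Y/\|Y\|$ shows that $\lambda_*<\infty$. Part (a) gives the first limit.

Suppose the second limit fails along a subsequence. Choose $\delta'>0$ with $(1+\delta')^3(1-\delta)<1$. Apply (b), then (a), then (b), each with $\delta'$. This gives $q(\lambda\Theta)\to1$ at some $\lambda<\lambda_*$, a contradiction. $\blacksquare$

## 5. Proof of Theorem 2

### 5.1 Reduction and regimes

Rescale so that $Y=\vartheta+W$ with $\vartheta=\sqrt m\,\theta$. It suffices to prove two statements for every fixed $\delta\in(0,1)$.

**(U)** Some rule has $\langle v,\vartheta\rangle\ge\sqrt N$ with probability bounded away from zero, uniformly over $s$-sparse $\vartheta$ with $\|\vartheta\|^2\ge(1+\delta)E_*$.

**(L)** There is a prior $\vartheta=(u_0,U_2,\dots,U_p)$, with $u_0$ deterministic and the $U_j$ i.i.d., under which $\sup_v\mathbb P(\langle v,\vartheta\rangle\ge\sqrt N)\to0$. With probability tending to one, at most $s-1$ of the $U_j$ are nonzero and $\|\vartheta\|^2\ge(1-\delta)E_*$.

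Indeed, (U) and Theorem 1(a) give the upper bound. For the lower bound, let $\Theta_0$ be the high-probability set in (L), divided by $(1+\delta)\sqrt m$. Apply Theorem 1(b) with $\nu_k=kRe_1$ and $R$ large. All centres then share a support of size at most $s$.

We need one calculation. Let $U=\pm b$ with probability $\pi/2$ each, and $U=0$ otherwise. (In this section $b$ denotes an amplitude.) The density of $U+W$ relative to that of $W$ is

$$\mathcal D(y)=1-\pi+\pi e^{-b^2/2}\cosh(by)\ge1-\pi b^2/2 .$$

The posterior mean is $\hat U=\pi be^{-b^2/2}\sinh(by)/\mathcal D(y)$. Since $e^{-b^2}\mathbb E\sinh^2(bW)=\sinh(b^2)$,

$$\mathbb E\hat U^2\le\frac{\pi^2b^2\sinh(b^2)}{1-\pi b^2/2}\qquad(\pi b^2<2). \tag{10}$$

The mmse is concave in the law of $U$, so $M_\epsilon(w)$ is jointly concave in $(\epsilon,w)$. Linear estimation gives $M_\epsilon(w)\le w/(1+w)$. Thus $\psi(w)=w-M_\epsilon(w)$ is convex, and $w^2/(1+w)\le\psi(w)\le w$. It is therefore an increasing bijection of $[0,\infty)$, and $\psi(w)/w$ is nondecreasing. By (10), $\psi(w)\sim w^2$ as $w\to0$.

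Write $\Lambda=\log(p/s)$ and $D=\max\{0,\log(s/N)\}$. Passing to subsequences, we may assume one of six regimes.

| Regime | Conditions | Asymptotic value of $E_*$ |
|---|---|---|
| I | $\epsilon=0$, $s\le N$ | $N+2s\Lambda$ |
| II | $\epsilon=0$, $s>N$, $\alpha\to\infty$ | $s\alpha$ |
| III | $\epsilon=0$, $\alpha\to\alpha_0\in(0,\infty)$ | $s\alpha_0$ |
| IV | $\epsilon=0$ and $\alpha\to0$, or $\epsilon>0$ and $N/p\to0$ | $\sqrt{Np}$ |
| V | $\epsilon>0$, $N/p\to x\in(0,\infty)$ | $p\,\psi^{-1}(x)$ |
| VI | $\epsilon>0$, $N/p\to\infty$ | $N$ |

In regimes I and II, define a threshold $t$ and an amplitude $\gamma$ as follows.

- If $D\le\Lambda/3$, let $t=\sqrt{2(\Lambda+D)}$ and $\gamma=t-\sqrt{2D}$.
- Otherwise, let $\gamma=\sqrt{\Lambda-D}$ and $t=2\gamma$.

Then $\gamma^2\sim\alpha\to\infty$ and $\gamma\le t\le2\gamma$. In regime II, substitution gives

$$A_0:=se^{-(t-\gamma)^2/2}\ge N,\qquad A_0^2=Npe^{-t^2/2}. \tag{11}$$

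In regime III put $\gamma^2=\alpha_0$. In regime IV put $\gamma^2=\sqrt{Np}/s$, which tends to zero. In both regimes $s\to\infty$, and

$$E_*\sim s\gamma^2=o(p),\qquad N\sim s^2\gamma^2\sinh(\gamma^2)/p. \tag{12}$$

### 5.2 Proof of (U)

We use $v=g(Y)/\|g(Y)\|$, with a scalar function $g$ applied coordinatewise. The following implication will be useful:

$$\|\vartheta\|^2-\|g(Y)-\vartheta\|^2\ge N\quad\Longrightarrow\quad\langle v,\vartheta\rangle\ge\sqrt N. \tag{13}$$

It holds because the difference on the left equals $2\|g(Y)\|\langle v,\vartheta\rangle-\|g(Y)\|^2$.

**Regime VI.** Take $g(y)=y$. The expected squared error is $p=o(N)$, so (13) applies.

**Regime I.** Take soft thresholding, $g(y)=\operatorname{sign}(y)(|y|-t)_+$. Its risk is at most $1+t^2$ at every mean, and at most $e^{-t^2/2}$ at mean zero [17]. Hence $\mathbb E\|g(Y)-\vartheta\|^2\le s(2\Lambda+2)$. By Markov's inequality, the squared error is at most $2(1+\delta)s\Lambda$ with probability bounded away from zero. Apply (13).

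**Regime V.** Let $u=\|\vartheta\|^2/p$, so that $\psi(u)\ge(1+\delta)N/p$. If $u\ge x+3$, the choice $g(y)=y$ works by (13).

Otherwise put $\eta=\delta x/8$ and round $u$ up to $u'\in\eta\mathbb N$. Take an $\eta$-minimax function $g$ from (F4) for the class of laws defining $M_{s/p}(u')$. This class contains the empirical law of the coordinates of $\vartheta$. Concavity gives $M_{s/p}\le M_\epsilon+o(1)$. Hence

$$\mathbb E\|g(Y)-\vartheta\|^2\le p\big(M_\epsilon(u')+2\eta\big).$$

With probability at least $\eta/(1+3\eta)$, the difference in (13) is at least $p(\psi(u')-4\eta)\ge N$. Only boundedly many rules occur, so choosing one at random proves (U).

The remaining regimes use a lemma.

**Lemma 4.** Let $g$ be odd and Lipschitz, with $0\le g'\le L$ and $g'$ nondecreasing on $[0,\infty)$. Put

$$\phi(u)=\mathbb Eg(u+W),\qquad B=\mathbb Eg(W)^2,\qquad A=\sum_j\vartheta_j\phi(\vartheta_j).$$

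Then $\phi$ is odd and convex on $[0,\infty)$, and

$$\mathbb Eg(u+W)^2\le B+Lu\phi(u). \tag{14}$$

If $\operatorname{Var}\langle g(Y),\vartheta\rangle=o(A^2)$, then for fixed $\eta\in(0,1)$, with probability at least $\eta-o(1)$,

$$\langle v,\vartheta\rangle\ge(1-\eta)A/\sqrt{pB+LA}.$$

*Proof.* Let $u\ge0$. The variable $|u+W|$ is stochastically increasing in $u$, so $\phi'(u)=\mathbb Eg'(|u+W|)$ is nondecreasing. The function $g\cdot(L-g')$ is odd and nonnegative on $[0,\infty)$. Hence

$$\frac{d}{du}\mathbb Eg(u+W)^2=2\mathbb E(gg')(u+W)\le2L\phi(u).$$

Convexity gives $2\int_0^u\phi\le u\phi(u)$, which proves (14). Finally, apply Markov's inequality to $\|g(Y)\|^2$ and Chebyshev's inequality to $\langle g(Y),\vartheta\rangle$. $\blacksquare$

Since $A^2/(pB+LA)$ increases with $A$, lower bounds on $A$ suffice below.

**Regime IV.** Take $g(y)=y$. Then $A=\|\vartheta\|^2$ is also the variance, and $A^2/(p+A)\ge((1+\delta)^2-o(1))N$.

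**Regime II.** Use soft thresholding at $t$, so $L=1$ and $B\le e^{-t^2/2}$. Choose $\eta>0$ with $(1+3\eta)^2<1+\delta$, and let $b=(1+2\eta)\gamma$. Since $\phi'(u)\ge\bar\Phi(t-u)$ and $\eta\gamma\ge1$ eventually,

$$\phi(b)\ge\eta\gamma\,\bar\Phi(t-\gamma-1)\ge c\,\eta\gamma\,e^{-(t-\gamma)^2/2}.$$

The ratio $\phi(u)/u$ is nondecreasing, and coordinates smaller than $b$ carry energy at most $sb^2$. Therefore

$$A\ge\frac{\phi(b)}b\big(\|\vartheta\|^2-sb^2\big)\ge c_\eta\gamma^2A_0 .$$

By (11), $A^2/(pB+A)\ge c'_\eta\gamma^2N\gg N$.

It remains to bound the variance. For $|u|\ge2t$, we have $\operatorname{Var}g(u+W)\le1$ and $u^2\le2u\phi(u)$, since $g(y)\ge y-t$. For $0<|u|<2t$, use (14) and the Poincaré bound $B\le\phi'(0)\le\phi(u)/u$. In both cases,

$$u^2\operatorname{Var}g(u+W)\le(2+4t^2)\,u\phi(u).$$

The total variance is thus $O(\gamma^2A)=O(A^2/N)$, and Lemma 4 applies.

**Regime III.** Let $g$ be odd with $g'(y)=\gamma e^{-\gamma^2/2}\cosh(\gamma\min(|y|,R))$, for a large constant $R$. Then $L$ is a constant and $B\le\sinh(\gamma^2)$. As $R\to\infty$, $\phi(u)\to\sinh(\gamma u)$ locally uniformly.

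The function $u\sinh(\gamma u)$ is convex in $u^2$. Its tangent at $u^2=\gamma^2$ gives

$$u\sinh(\gamma u)\ge c_1u^2-c_0,\qquad c_0\ge0,\qquad c_1\gamma^2-c_0=\gamma\sinh(\gamma^2).$$

Choose $u_1$ with $\sinh(\gamma u_1)>c_1u_1$. For large $R$ and all $u$,

$$u\phi(u)\ge c_1u^2-c_0-\delta c_1\gamma^2/4 .$$

This follows from uniform convergence for $|u|\le u_1$, and from monotonicity of $\phi(u)/u$ beyond $u_1$.

Sum over the support, using $\|\vartheta\|^2\ge(1+\delta/2)s\gamma^2$. We get

$$A\ge(1+\delta/4)\,s\gamma\sinh(\gamma^2),\qquad\|\vartheta\|^2=O(A).$$

The variance is at most $L^2\|\vartheta\|^2=o(A^2)$. By (12) and $s=o(p)$, we have $A^2/(pB+LA)\ge((1+\delta/4)^2-o(1))N$. Lemma 4 completes the proof of (U).

### 5.3 Proof of (L)

Let $\hat\vartheta=\mathbb E[\vartheta\mid Y]$ and $\Gamma=\max_j\operatorname{Var}(U_j\mid Y_j)$. The posterior is a product measure. Given $Y$ and $v$, the variable $\langle v,\vartheta\rangle$ therefore has mean at most $\|\hat\vartheta\|$ and variance at most $\Gamma$. So the bound on all rules in (L) follows once we show, for some constant $c>0$,

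$$\|\hat\vartheta\|^2\le(1-c+o_P(1))N,\qquad\Gamma=o_P(N). \tag{15}$$

**Regime VI, and regime I with bounded $s$.** Here $E_*\sim N$; in the second case this uses $\log p=o(N)$. Take $U_j=0$ and $u_0^2=(1-\delta/2)N$.

**Regime V.** Let $w'=(1-\delta/2)\psi^{-1}(x)$. Choose a law with

$$\mathbb P(U\ne0)<\epsilon,\qquad\mathbb EU^2\le w',\qquad\operatorname{mmse}(U)\ge M_\epsilon(w')-\delta x/4 .$$

By concavity, the strict inequality can be arranged by mixing in a little mass at zero. Put $u_0^2=p(w'-\mathbb EU^2)$. The law of large numbers gives the required sparsity, together with $\|\vartheta\|^2/p\to w'$ and

$$\|\hat\vartheta\|^2/p\to w'-\operatorname{mmse}(U)\le\psi(w')+\delta x/4\le(1-\delta/4)x .$$

Finally, $\Gamma=o_P(p)$, since it is a maximum of i.i.d. integrable variables.

In the remaining cases we may assume $s\to\infty$. Take the three-point law of (10), with

$$\pi=(1-\eta)s/p,\qquad b^2=(1-\eta)\gamma^2,\qquad\eta=\delta/3 .$$

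Set $u_0^2=(1-\eta)N$ in regimes I and II, and $u_0=0$ in regimes III and IV. There are $(1-\eta+o_P(1))s$ nonzero $U_j$, so the sparsity and energy requirements hold.

**Regimes III and IV.** By (10) and (12), $\mathbb E\|\hat\vartheta\|^2\le(1-\eta+o(1))N$. The variables $\hat U_j^2$ are independent and bounded by $b^2=O(1)$. Hence $\operatorname{Var}\|\hat\vartheta\|^2=O(N)$. Also $\Gamma\le b^2$, which proves (15).

**Regimes I and II.** Let $\omega(y)=\mathbb P(U\ne0\mid U+W=y)$. For every $\lambda\in[0,1]$,

$$\omega(y)\le\big(2e^{-\Lambda+b|y|-b^2/2}\big)^\lambda .$$

Also $\mathbb E\omega(Y_j)^2=\mathbb E[\omega(Y_j)\mathbf 1\{U_j\ne0\}]=\pi\,\mathbb E\omega(b+W)$. Since $s\le Ne^D$,

$$\Omega:=\sum_{j\ge2}\mathbb E\omega(Y_j)^2\le4N\exp\big(D-\lambda\Lambda+\lambda(1+\lambda)b^2/2\big).$$

If $D>\Lambda/3$, take $\lambda=1$. The exponent is then $-\eta\gamma^2$.

Otherwise let $\lambda_0=\sqrt{2D}/\gamma\in[0,1]$, so that $\Lambda=(1+2\lambda_0)\gamma^2/2$. The exponent equals

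$$\frac{\gamma^2}2\big[(\lambda-\lambda_0)^2-\eta\lambda(1+\lambda)\big].$$

At $\lambda=\max(\lambda_0,\eta/2)$, this is at most $-\eta^2\gamma^2/8$.

In both cases $\Omega\le4Ne^{-\eta^2\gamma^2/8}$, and $\gamma\to\infty$. We have $|\hat U_j|\le b\,\omega(Y_j)$ and $\operatorname{Var}(U_j\mid Y_j)\le b^2\omega(Y_j)$. Therefore

$$\mathbb E\sum_{j\ge2}\hat U_j^2\le b^2\Omega=o(N),\qquad\mathbb E\Gamma\le b^2\sqrt\Omega=o(N).$$

This proves (15), and with it Theorem 2. $\blacksquare$

## References

1. M. Ndaoud. Sharp optimal recovery in the two component Gaussian mixture model. *Ann. Statist.* 50, 2022.
2. X. Chen, Y. Yang. Cutoff for exact recovery of Gaussian mixture models. arXiv:2001.01194.
3. B. Even, C. Giraud, N. Verzelen. Computation-information gap in high-dimensional clustering. arXiv:2402.18378.
4. M. Azizyan, A. Singh, L. Wasserman. Minimax theory for high-dimensional Gaussian mixtures with sparse mean separation. *NeurIPS*, 2013.
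5. J. Jin, Z. T. Ke, W. Wang. Phase transitions for high dimensional clustering and related problems. *Ann. Statist.* 45, 2017.
6. B. Even, C. Giraud, N. Verzelen. Computational lower bounds in latent models: clustering, sparse-clustering, biclustering. arXiv:2506.13647.
7. M. Löffler, A. Wein, A. Bandeira. Computationally efficient sparse clustering. arXiv:2005.10817.
8. A. Kaul, V. Jandhyala, S. Fotopoulos. Inference on the change point with the jump size near the boundary of the region of detectability in high dimensional time series models. arXiv:1909.08101.
9. T. Wang, R. Samworth. High dimensional change point estimation via sparse projection. *J. R. Stat. Soc. B* 80, 2018.
10. C. Gao, Z. Ma, A. Zhang, H. Zhou. Achieving optimal misclassification proportion in stochastic block models. *JMLR* 18, 2017.
11. J. Steinhardt, M. Charikar, G. Valiant. Resilience: a criterion for learning in the presence of arbitrary outliers. *ITCS*, 2018.
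12. Yu. Ingster. Some problems of hypothesis testing leading to infinitely divisible distributions. *Math. Methods Statist.* 6, 1997.
13. D. Donoho, J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.* 32, 2004.
14. Yu. Ingster, C. Pouet, A. Tsybakov. Sparse classification boundaries. arXiv:0903.4807.
15. D. Bakry, M. Ledoux. Lévy–Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. *Invent. Math.* 123, 1996.
16. H. Gebelein. Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. *Z. Angew. Math. Mech.* 21, 1941.
17. I. Johnstone. *Gaussian Estimation: Sequence and Wavelet Models.* Monograph, 2019 version.
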